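\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem 3.2}
\newtheorem*{introcorollary}{Corollary 3.3}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observations}[theorem]{Observations}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\un}{\underline n}
\newcommand{\um}{\underline m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Primary Decomposition]{Primary Decomposition: Linear Growth
from One Artin--Rees Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a Noetherian ring. We give
a short proof of the linear growth of primary decompositions of
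$I_1^{n_1}\cdots I_t^{n_t}M\subseteq M$, due to Swanson and Sharp, in
the uniform form established by Yao. The proof applies one
Artin--Rees inclusion repeatedly to one element with prime
annihilator. We also include brief proofs of Yao's compatibility and
independence theorems.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In what follows $R$ is a commutative Noetherian ring, $M$ is a finitely
generated $R$-module and $\mathbb N=\{0,1,2,\dots\}$. Primary
decompositions of a submodule $N\subseteq M$ are taken to be
irredundant and minimal, so they have the form $N=\bigcap Q_P$ with
one $P$-primary submodule $Q_P$ for each $P\in\ass(M/N)$. Any $Q_P$
that occurs in this way is a \emph{$P$-primary component} of $N$ in
$M$. An empty intersection of submodules is $M$.

\begin{notation}
Given ideals $I_1,\dots,I_t$ and $\un=(n_1,\dots,n_t)\in\mathbb N^t$,
put $I^{\un}=I_1^{n_1}\cdots I_t^{n_t}$ and $|\un|=n_1+\dots+n_t$.
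For an ideal $J$, a prime $P$ and an integer $e\ge1$, put
\[
(N:_MJ^\infty)=\bigcup_i(N:_MJ^i),\qquad
N[P,e]=\ker\big(M\to(M/(P^eM+N))_P\big).
\]
\end{notation}

Y. Yao \cite{Y1} proved three properties of primary decomposition.
Components taken from different decompositions can be combined freely
(compatibility). The intersection of the components belonging to a set
$X\subseteq\ass(M/N)$ is unique exactly when $X$ is open
(independence). The third and deepest, \cite[Theorem 3.3]{Y1}, is our
main subject:

\begin{introtheorem}
For any ideals $I_1,\dots,I_t$ of $R$ there is an integer $k\ge1$ such
that
\[
(J^{k|\un|}M+I^{\un}M)\cap(I^{\un}M:_MJ^\infty)=I^{\un}M
\]
for every $\un\in\mathbb N^t$ and every ideal $J$ of $R$.
\end{introtheorem}

In terms of primary components it reads as follows.

\begin{introcorollary}[Linear Growth]
For any ideals $I_1,\dots,I_t$ of $R$ there is an integer $k\ge1$ such
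that every $I^{\un}M\subseteq M$ has a primary decomposition
$\bigcap Q_P$ with $P^{k|\un|}M\subseteq Q_P$ for all
$P\in\ass(M/I^{\un}M)$.
\end{introcorollary}

Linear growth was discovered by I. Swanson \cite{Sw} for the powers of
one ideal. R. Y. Sharp \cite{Sh} gave a shorter proof, valid for
modules and several ideals, by means of injective modules; T. Polstra
\cite{Po} uses a similar method for regular sequences. Further families
of modules are treated in \cite{Y2} and \cite{Y3}.

The argument closest to ours is that of \cite{Y1}. We take from it the
use of a Rees module and of a finite set of associated primes, and the
idea of applying the Artin--Rees lemma to a colon submodule. That proof
reduces to ideals generated by regular elements $x_i$, bounds the
Artin--Rees number of $x_1^{n_1}\cdots x_t^{n_t}M\subseteq M$ along a
filtration, and feeds this bound into a second induction on
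saturations. Compatibility is then used to assemble the decompositions.

The simplification here is the inclusion $(*)$ of Section 3, whose
conclusion has the same shape as its hypothesis. It can therefore be
iterated, and this one iteration replaces both inductions. The theorem
and the corollary are each read off from the outcome. We need no
reduction to regular elements, no estimates of Artin--Rees numbers
along filtrations, no injective modules and no compatibility.

Sections 1 and 2 deal briefly with compatibility and independence.
Section 3 does not depend on them. We first list the textbook facts to
be used (cf. \cite[\S\S6, 8]{Ma}).

\begin{observations}\label{obs}\leavevmode
\begin{enumerate}
\item Every nonzero $R$-module has an element with prime annihilator.
For $R$-modules $K\subseteq L$ we have
$\ass K\subseteq\ass L\subseteq\ass K\cup\ass(L/K)$.
\item If $L$ is a finitely generated module over a Noetherian
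$R$-algebra $S$, then $\ass_RL$ is finite. Indeed, $L$ has a finite
filtration with factors $S/\mathfrak q$, $\mathfrak q$ prime, and the
only member of $\ass_R(S/\mathfrak q)$ is the contraction of
$\mathfrak q$.
\item (Artin--Rees) If $K\subseteq L$ are finitely generated modules
over a Noetherian ring and $\mathfrak a$ is an ideal of that ring, then
there is a $c\in\mathbb N$ with
$\mathfrak a^{h+c}L\cap K\subseteq\mathfrak a^hK$ for all
$h\in\mathbb N$.
\item If $P\in\ass(M/N)$ and $e\ge1$, then $N[P,e]$ is $P$-primary,
since the $R_P$-module $(M/(P^eM+N))_P$ has finite length and is
nonzero by Nakayama's lemma.
\item An equality $N=\bigcap_{P\in\ass(M/N)}Q_P$ with $P$-primary $Q_P$
is automatically irredundant. For if $Q_P$ could be omitted, then $M/N$
would embed in $\bigoplus_{P'\ne P}M/Q_{P'}$, to which $P$ is not
associated.
\end{enumerate}
\end{observations}

\section{Compatibility}

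This section and the next rest on the following known formula, and we
claim no novelty for their method. Compare \cite[Chapter IV, \S2]{Bo}
and the study of intersections of components in \cite{Y2}.

\begin{lemma}\label{ass}
Let $N=\bigcap Q_P$ be a primary decomposition in $M$, let
$X\subseteq\ass(M/N)$ and put $D=\bigcap_{P\in X}Q_P$. Then
$\ass(M/D)\subseteq X$ and $\ass(D/N)=\ass(M/N)\setminus X$.
\end{lemma}

\begin{proof}
The module $M/D$ embeds in $\bigoplus_{P\in X}M/Q_P$, and $D/N$ embeds
in $\bigoplus_{P\notin X}M/Q_P$. The remaining inclusion follows from
$\ass(M/N)\subseteq\ass(D/N)\cup\ass(M/D)$.
\end{proof}

\begin{theorem}[Compatibility; {\cite[Theorem 1.1]{Y1}}]
For each $P\in\ass(M/N)$ choose any $P$-primary component $Q_P$ of $N$
in $M$. Then $\bigcap Q_P$ is a primary decomposition of $N$.
\end{theorem}

\begin{proof}
An associated prime $P'$ of $(\bigcap Q_P)/N$ would belong to
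$\ass(M/N)$, and then to $\ass(Q_{P'}/N)$. Lemma \ref{ass}, applied to
$X=\{P'\}$ and a decomposition containing $Q_{P'}$, excludes this.
Hence $\bigcap Q_P=N$, and Observation \ref{obs}(5) applies.
\end{proof}

\section{Independence and open subsets}

\begin{theorem}[{\cite[Theorem 2.2]{Y1}}]
A subset $X\subseteq\ass(M/N)$ is open in the induced Zariski topology
if and only if $D=\bigcap_{P\in X}Q_P$ is the same for all primary
decompositions $N=\bigcap Q_P$.
\end{theorem}

\begin{proof}
As $\ass(M/N)$ is finite, $X$ is open exactly when no member of $X$
contains a member of $\ass(M/N)\setminus X$. By Lemma \ref{ass}, this
says that $(D/N)_P=0$ for all $P\in X$.

Suppose that this holds, and let $D'$ come from a second decomposition.
The image of $D/N$ in $M/D'$ has all its associated primes in $X$, yet
vanishes at every $P\in X$. So it is zero. Thus $D\subseteq D'$, and
$D=D'$ by symmetry.

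Conversely, suppose that $D$ does not depend on the decomposition, and
let $P\in X$. For large $e$ we have $N\subseteq N[P,e]\subseteq Q_P$,
so $N[P,e]$ may replace $Q_P$ in the decomposition. Hence
$D\subseteq N[P,e]$ for all large $e$, and Krull's intersection theorem
gives $(D/N)_P\subseteq\bigcap_eP^e(M/N)_P=0$.
\end{proof}

\section{Linear growth}

Fix ideals $I_1,\dots,I_t$ of $R$.

\begin{lemma}\label{key}
There is an integer $k\ge1$ with the following property: if
$\un\in\mathbb N^t$, $u\in M$ and the ideal $P=(I^{\un}M:_Ru)$ is
prime, then $u\notin P^{k|\un|}M$.
\end{lemma}

\begin{proof}
The Rees module $\cM=\bigoplus_{\um\in\mathbb N^t}I^{\um}M\,T^{\um}$ is
finitely generated over the Noetherian ring
$\cR=R[I_1T_1,\dots,I_tT_t]$. So
$Y=\bigcup_{i=1}^t\ass_R(\cM/I_i\cM)$ is finite, by Observation
\ref{obs}(2). For each $P\in Y$ and each $i$, apply the Artin--Rees
lemma to the ideal $P\cR$ and the submodule $(I_i\cM:_{\cM}P)$ of
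$\cM$. Let $k\ge1$ exceed the finitely many resulting constants. Then,
for all $h\in\mathbb N$,
\begin{equation}
P^{h+k}\cM\cap(I_i\cM:_{\cM}P)\ \subseteq\ P^{h+1}(I_i\cM:_{\cM}P)
\ \subseteq\ P^hI_i\cM.\tag{$*$}
\end{equation}

Now let $P=(I^{\un}M:_Ru)$ be prime and put $d=|\un|$. Multiplying by
one ideal $I_i$ at a time, we obtain a chain
\[
M=L_0\supseteq L_1\supseteq\dots\supseteq L_d=I^{\un}M
\]
in which each pair $L_j\supseteq L_{j+1}$ is a homogeneous component of
one of the pairs $\cM\supseteq I_i\cM$. Therefore
$P\in\ass(M/L_d)\subseteq\bigcup_j\ass(L_j/L_{j+1})\subseteq Y$. Since
$Pu\subseteq L_d\subseteq L_{j+1}$, the corresponding component of
$(*)$ shows that
\[
u\in P^{h+k}L_j\ \Longrightarrow\ u\in P^hL_{j+1}
\qquad(h\in\mathbb N,\ 0\le j<d).
\]
If $u$ were in $P^{kd}L_0$, then $d$ applications would give
$u\in L_d$, that is, $P=R$. This is impossible.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{Y1}}]\label{main}
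Let $k$ be as in Lemma \ref{key}. For every $\un\in\mathbb N^t$ and
every ideal $J$ of $R$,
\begin{gather*}
J^{k|\un|}M\cap(I^{\un}M:_MJ^\infty)\subseteq I^{\un}M,
\qquad\text{and}\\
(J^{k|\un|}M+I^{\un}M)\cap(I^{\un}M:_MJ^\infty)=I^{\un}M.
\end{gather*}
\end{theorem}

\begin{proof}
If the inclusion fails, its left side has nonzero image in
$M/I^{\un}M$, and so contains a $u$ for which $P=(I^{\un}M:_Ru)$ is
prime. A power of $J$ lies in $P$, so $J\subseteq P$. Then
$u\in P^{k|\un|}M$, contrary to Lemma \ref{key}. The equality follows
from the inclusion by the modular law.
\end{proof}

\begin{corollary}[Linear Growth; \cite{Sw}, \cite{Sh}]\label{lg}
Let $k$ be as in Lemma \ref{key}, let $\un\in\mathbb N^t$, and put
$N=I^{\un}M$ and $e=k|\un|$. Then
\[
N=\bigcap_{P\in\ass(M/N)}N[P,e]
\]
is a primary decomposition, and $P^eM\subseteq N[P,e]$ for each $P$.
\end{corollary}

\begin{proof}
We may assume $N\ne M$, so that $e\ge1$. By definition
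$P^eM+N\subseteq N[P,e]$, and by Observations \ref{obs}(4) and (5) only
the equality needs proof. If it fails, the intersection contains a $u$
for which $P=(N:_Ru)$ is prime. Then $P\in\ass(M/N)$, so $u\in N[P,e]$.
This means that $su\equiv v\pmod N$ for some $s\notin P$ and
$v\in P^eM$. But then $(N:_Rv)=(P:_Rs)=P$, contrary to
Lemma \ref{key}.
\end{proof}

\begin{remark}
The same proof covers the Noetherian filtrations of
\cite[Theorem 3.5 and Corollary 3.6]{Y1}. There one is given a
filtration $\{M_{\um}\}_{\um\in\mathbb Z^t}$ of $M$ such that
$\cM=\bigoplus M_{\um}T^{\um}$ is a Noetherian graded module over a
graded $R$-subalgebra $\cR$ of $R[T_1^{\pm1},\dots,T_t^{\pm1}]$
containing all the $T_i^{-1}$. In the proof of Lemma \ref{key}, work
over the Noetherian ring $\cR/\ann\cM$ and write $T_i^{-1}\cM$ for
$I_i\cM$. Given $\um\in\mathbb Z^t$ and $\un\in\mathbb N^t$, let the
chain run from $M_{\um}$ to $M_{\um+\un}$, raising one index by one at
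each step. Neither $Y$ nor $k$ depends on $\um$ or $\un$. Hence all the
sets $\ass(M_{\um}/M_{\um+\un})$ lie in the finite set $Y$, and Lemma
\ref{key}, Theorem \ref{main} and Corollary \ref{lg} hold, with a
single $k$, for all the pairs $M_{\um+\un}\subseteq M_{\um}$ in place
of $I^{\un}M\subseteq M$.
\end{remark}

\end{document}
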